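\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}
\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\newtheorem{eg}[lma]{Example}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dimRok}{\dim_{\mathrm{Rok}}}
\newcommand{\cdimRok}{\dim_{\mathrm{Rok}}^{\mathrm{c}}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}

\title{Partial crossed products and Rokhlin dimension revisited}
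\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the permanence theorem of Abadie, Gardella and Geffen for crossed products by partial actions of finite groups with finite Rokhlin dimension. Their decomposition theory is replaced by one global action on an algebra of matrices, whose Rokhlin towers are diagonal. We obtain better bounds for the nuclear dimension and the stable rank, and we treat the real rank without commuting towers. Two parts of the original statement, concerning decomposition rank and fixed point algebras, are shown to be false.

We also reprove their theorems on globalizations and on free partial actions. For a free partial action on a space $X$, we show directly that the Rokhlin dimension is at most $\dim(X)$.
\end{abstract}

\maketitle

\section{Introduction}

A partial action $\alpha$ of a group $G$ on a $C^*$-algebra $A$ consists of ideals $A_g$ and isomorphisms $\alpha_g\colon A_{g^{-1}}\to A_g$, for $g\in G$, such that $\alpha_1=\id_A$ and $\alpha_{gh}$ extends $\alpha_g\circ\alpha_h$; see \cite{Exe}. For global actions of finite groups, the Rokhlin dimension of Hirshberg, Winter and Zacharias \cite{HWZ} is a standard tool for transferring regularity properties from $A$ to $A\rtimes_\alpha G$; see \cite{GHS,SWZ}. Abadie, Gardella and Geffen \cite{AGG} extended this notion to partial actions.

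The main structural result of \cite{AGG} is Theorem~B there, stated in full as Theorem~4.7. (Numbers refer to the arXiv version.) Its proof writes $\alpha$ as an iterated extension of the decomposable partial actions of \cite{AGGdec}. It then computes the Rokhlin dimension and the crossed product of each piece in terms of global actions of subgroups. We use none of this theory, and we prove the following. Throughout, $G$ is a nontrivial finite group, and $A$ need not be unital.

\begin{thmintro}\label{thm:A}(Theorem~\ref{thm:P}, Corollary~\ref{cor:D}, and Theorems~\ref{thm:nuc}, \ref{thm:sr} and~\ref{thm:RR})
Let $\alpha$ be a partial action of $G$ on $A$ with $\dimRok(\alpha)\leq d<\infty$.
\begin{enumerate}
\item Let \textbf{P} be a property preserved by quotients, extensions, Morita equivalence, and crossed products by global actions of $G$ with $\dimRok\leq d$. Then \textbf{P} passes from $A$ to $A\rtimes_\alpha G$. The same is true with $\cdimRok$ in place of $\dimRok$ throughout.
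\item If $\cdimRok(\alpha)<\infty$ and $A$ is separable and absorbs a strongly self-absorbing $C^*$-algebra $\D$, then $A\rtimes_\alpha G$ absorbs $\D$.
\item $\dimnuc(A\rtimes_\alpha G)\leq (d+1)(\dimnuc(A)+1)-1$.
\item $\sr(A\rtimes_\alpha G)\leq \sr(A)+|G|-1$. This holds for every partial action.
\item $\RR(A\rtimes_\alpha G)\leq (d+1)(\RR(A)+1)$.
\end{enumerate}
\end{thmintro}

Parts (3) and (4) imply the bounds
\[(|G|-1)(d+1)(\dimnuc(A)+1)+\dimnuc(A)\quad\text{and}\quad \frac{|G|(\sr(A)+d+3)-2}{2}\]
stated in \cite{AGG}. The assertions about stable and real rank made there assume commuting towers.

The idea is as follows. The matrices $(x_{g,h})_{g,h\in G}$ with $x_{g,h}\in A_{gh^{-1}}u_{gh^{-1}}$ form a $C^*$-algebra $K$ whose diagonal corners are copies of $A$. Translating the indices gives a global action $\beta$ on $K$, with $K\rtimes_\beta G\cong M_{|G|}(A\rtimes_\alpha G)$. If $(f_g)_{g\in G}$ is a Rokhlin tower for $\alpha$, then the matrices $\diag(f_{gt})_{g\in G}$, for $t\in G$, form a Rokhlin tower for $\beta$. Part~(1) follows in a few lines, and the dimension estimates are also proved inside $K$.

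The system $(K,\beta)$ is Abadie's Morita enveloping action \cite{Aba}. A remark following Theorem~4.7 of \cite{AGG} notes that $K$ inherits \textbf{P}, but does not consider the Rokhlin dimension of $\beta$. For abelian $G$ and separable $A$, the inequality $\dimRok(\beta)\leq\dimRok(\alpha)$ can also be deduced from the duality results of Gundelach \cite[Propositions~A and~B]{Gun}, which are the closest later work known to us.

Theorem~4.7 of \cite{AGG} makes two further claims. The first is that finite decomposition rank passes to the crossed product. The second is that all of its permanence statements hold for the fixed point algebra $A^\alpha$. We do not prove these claims, because both are false.

\begin{thmintro}\label{thm:B}(Examples~\ref{eg:dr} and~\ref{eg:fix})
There are partial actions $\alpha$ of $\Z_2$ on separable unital $C^*$-algebras $A$ of each of the following kinds.
\begin{enumerate}
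\item $\cdimRok(\alpha)\leq 1$ and $\dr(A)=2$, but $\dr(A\rtimes_\alpha\Z_2)=\infty$.
\item $\cdimRok(\alpha)=0$ and $A$ is a commutative AF-algebra, but $A^\alpha$ has infinite nuclear dimension, decomposition rank, stable rank and real rank.
\item $\cdimRok(\alpha)=0$ and $A$ absorbs a prescribed strongly self-absorbing $C^*$-algebra, but $A^\alpha$ does not.
\end{enumerate}
\end{thmintro}

Every other assertion of \cite[Theorem~4.7]{AGG} is contained in Theorem~\ref{thm:A}.

We also treat the two remaining theorems from the introduction of \cite{AGG}. For the one on globalizations, Theorem~\ref{thm:glob} gives a condensed form of the original argument. For the one on free partial actions, we give a different proof with a sharp bound.

\begin{thmintro}\label{thm:C}(Theorem~\ref{thm:free})
Let $\theta$ be a partial action of $G$ on a locally compact Hausdorff space $X$ with $\dim(X)<\infty$, and let $\alpha$ be the induced partial action on $C_0(X)$. Then $\dimRok(\alpha)<\infty$ if and only if $\theta$ is free, and in that case $\dimRok(\alpha)\leq\dim(X)$.
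\end{thmintro}

The bound proved in \cite[Theorem~5.10]{AGG} is $(|G|-1)(\dim(X)+1)$, and it is obtained by lifting towers through successive extensions. We observe instead that any given approximation only involves a compact part of the orbit relation. The quotient by this part is Hausdorff, and one can argue on it as in the global case \cite{HP}.

\section{Rokhlin towers for partial actions}

We fix a partial action $\alpha$ of $G$ on $A$, and write $B=A\rtimes_\alpha G$ and $B_g=A_gu_g$. The operations are given by
\[(au_g)(bu_h)=\alpha_g(\alpha_{g^{-1}}(a)b)u_{gh}\quad\text{and}\quad (au_g)^*=\alpha_{g^{-1}}(a^*)u_{g^{-1}}.\]
Then $B$ is the direct sum of the closed subspaces $B_g$, with $B_gB_h\subseteq B_{gh}$, $B_g^*=B_{g^{-1}}$ and $B_1=A$. An approximate identity for $A$ is also one for $B$. We write $b_g$ for the component of $b\in B$ in $B_g$.

\begin{df}\label{df:Rok}(\cite[Definition~2.1]{AGG})
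We have $\dimRok(\alpha)\leq d$ if for every finite set $S\subseteq A$ and every $\ep>0$ there are positive contractions $f_g^{(j)}\in A_g$, for $g\in G$ and $0\leq j\leq d$, such that the following elements have norm less than $\ep$, for all indices and all $a,a'\in S$:
\begin{enumerate}
\item $\big(\alpha_g(f_h^{(j)}x)-f_{gh}^{(j)}\alpha_g(x)\big)a$, for $x\in S\cap A_{g^{-1}}$;
\item $f_g^{(j)}f_h^{(j)}a$, for $g\neq h$;
\item $\sum_{j,g}f_g^{(j)}a-a$;
\item $[f_g^{(j)},a']a$.
\end{enumerate}
We have $\cdimRok(\alpha)\leq d$ if one can also arrange that $\|[f_g^{(j)},f_h^{(k)}]a\|<\ep$.
\end{df}

We first pass to a limit, as in \cite[Section~2]{Gun}. Given a directed set $\Lambda$, let $C_\infty$ denote the algebra of bounded $\Lambda$-indexed nets in a $C^*$-algebra $C$, modulo those converging to zero. We identify $C$ with the constant nets, and apply homomorphisms coordinatewise.

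\begin{lma}\label{lma:towers}
We have $\dimRok(\alpha)\leq d$ if and only if, for some $\Lambda$, there are positive contractions $f_g^{(j)}\in (A_g)_\infty\subseteq B_\infty$, for $g\in G$ and $0\leq j\leq d$, satisfying
\begin{enumerate}
\item[(R1)] $bf_h^{(j)}=f_{gh}^{(j)}b$ for all $b\in B_g$;
\item[(R2)] $f_g^{(j)}f_h^{(j)}=0$ for $g\neq h$;
\item[(R3)] $\sum_{j,g}f_g^{(j)}b=b$ for all $b\in B$.
\end{enumerate}
For $\cdimRok$, one adds the condition $[f_g^{(j)},f_h^{(k)}]B=0$. Moreover, the $f_g^{(j)}$ can be chosen to be represented by positive contractions in $A_g$ that satisfy (R2) at every index $\lambda\in\Lambda$.
\end{lma}
\begin{proof}
We omit the superscript $j$. By the multiplication rule in $B$, condition (R1) says that each $f_h$ commutes with $A$ and that
\begin{equation}\label{eq:equiv}
\alpha_g(f_hx)=f_{gh}\alpha_g(x)\quad\text{for all } x\in A_{g^{-1}}.
\end{equation}
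For the ``if'' implication, it therefore suffices to take representatives at a large index.

Conversely, let $\Lambda$ be the set of pairs $(S,\ep)$. Definition~\ref{df:Rok} provides nets $f_g$ for which (1)--(4) vanish in $A_\infty$. By (4) and its adjoint, for $a_1,a_2,a_3\in A$ we have
\[f_ga_1a_2a_3=a_1a_2f_ga_3=a_1f_ga_2a_3=a_1a_2a_3f_g.\]
Hence $f_g$ commutes with $A$. Taking $a=\alpha_g(y)$ in (1), with $y\in A_{g^{-1}}$, gives \eqref{eq:equiv} for $xy$. By density, (R1) holds, and (R3) follows from (3).

Let $C$ be the $C^*$-algebra of bounded nets in $A$ that asymptotically commute with each element of $A$. Let $N\subseteq C$ be the ideal of nets that asymptotically annihilate each element of $A$. By (2), the $f_g$ are pairwise orthogonal modulo $N$. Finitely many orthogonal positive contractions lift from any quotient to orthogonal positive contractions \cite[Theorem~10.1.11]{Lor}, so choose such lifts $y_g\in C$. The nets $(y_g^{1/2}f_gy_g^{1/2})^{1/2}$ are pairwise orthogonal, take values in the ideals $A_g$, and agree with $f_g$ modulo $N$. Since $N$ annihilates $B$ on both sides in $B_\infty$, replacing $f_g$ by these nets does not affect the other conditions.
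\end{proof}

We will refer to the elements in Lemma~\ref{lma:towers} as \emph{towers} for $\alpha$.

\section{Rokhlin dimension and enveloping actions}

Write $M_G(B)$ for the matrices over $B$ indexed by $G$, and $p_g$ for the diagonal matrix units, regarded as multipliers. Set
\[K=\{x\in M_G(B)\colon x_{g,h}\in B_{gh^{-1}}\text{ for all } g,h\in G\},\qquad \beta_t(x)_{g,h}=x_{gt,ht}.\]
Then $K$ is a $C^*$-algebra and $\beta$ is a global action of $G$ on it. The $p_g$ are multipliers of $K$ with sum $1$, and $p_gKp_g\cong A$. The formula $\iota(b)_{g,h}=b_{gh^{-1}}$ defines an isomorphism $\iota\colon B\to K^\beta$.

\begin{prop}\label{prop:K}
We have $K\rtimes_\beta G\cong M_G(B)$. Moreover,
\[\dimRok(\beta)\leq\dimRok(\alpha)\quad\text{and}\quad\cdimRok(\beta)\leq\cdimRok(\alpha).\]
\end{prop}
\begin{proof}
The permutation matrices $\rho_t=(\delta_{gt,h})_{g,h}$ form a unitary representation of $G$ implementing $\beta$. The space $K\rho_t$ consists of the matrices whose $(g,h)$ entry lies in $B_{gth^{-1}}$ for all $g,h$. Thus $M_G(B)=\bigoplus_{t}K\rho_t$, and the homomorphism $\sum_t x_tu_t\mapsto\sum_t x_t\rho_t$ is bijective.

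Given towers $f_g^{(j)}$ for $\alpha$, set
\begin{equation}\label{eq:F}
F_t^{(j)}=\diag\big(f_{gt}^{(j)}\big)_{g\in G}\in K_\infty.
\end{equation}
Then $\beta_s(F_t^{(j)})=F_{st}^{(j)}$. For $x\in K$, condition (R1) gives $x_{g,h}f_{ht}^{(j)}=f_{gt}^{(j)}x_{g,h}$, so $F_t^{(j)}$ commutes with $x$. Orthogonality, the identity $\sum_{j,t}F_t^{(j)}x=x$, and the condition for commuting towers all hold entry by entry. Hence the $F_t^{(j)}$ are towers for $\beta$.
\end{proof}

The next result is not needed in the later sections. Recall that a global action $\gamma$ on $C$ is a \emph{globalization} of $\alpha$ if $A$ is an ideal of $C$, with $A_g=A\cap\gamma_g(A)$, $\alpha_g=\gamma_g|_{A_{g^{-1}}}$ and $C=\sum_g\gamma_g(A)$. The towers in the following proof are those of \cite[Section~3]{AGG}; only the verification is shorter.

\begin{thm}\label{thm:glob}
If $A$ is unital and $(C,\gamma)$ is a globalization of $\alpha$, then $\dimRok(\alpha)=\dimRok(\gamma)$ and $\cdimRok(\alpha)=\cdimRok(\gamma)$.
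\end{thm}
\begin{proof}
The unit $e$ of $A$ is a central projection in $C$, the projections $\gamma_t(e)$ have supremum $1_C$, and $A_g=e\gamma_g(e)C$. We omit the superscript $j$.

Given towers $f_g$ for $\alpha$, set $F_g=\gamma_g(f_1)$. These elements commute with $C$ and are permuted by $\gamma$. Taking $x=e\gamma_{g^{-1}}(e)$ in \eqref{eq:equiv} gives $eF_g=f_g$. So the remaining tower relations hold after multiplication by $e$. By equivariance, they hold after multiplication by each $\gamma_t(e)$, and hence they hold in $C_\infty$.

Conversely, let $F_g$ be towers for $\gamma$. Choose orthogonal central projections $q_t\leq\gamma_t(e)$ in $C$ with $\sum_tq_t=1$, and set $r_{s,g}=\gamma_s(q_{s^{-1}g})\leq\gamma_g(e)$. For each $s$, the $r_{s,g}$ are orthogonal with sum $1$, and $\gamma_t(r_{s,g})=r_{ts,tg}$. It follows that the elements $F_g'=\sum_sF_sr_{s,g}$ are again towers for $\gamma$, and they commute if the original towers do. Since $F'_g=\gamma_g(e)F'_g$, the elements $eF_g'$ belong to $(A_g)_\infty$. They are towers for $\alpha$.
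\end{proof}

\section{Regularity of the crossed product}

\subsection{The permanence principle}

\begin{thm}\label{thm:P}
Let $d\in\N$, and let \textbf{P} be a property of $C^*$-algebras that is preserved by
\begin{itemize}
\item[(E)] quotients and extensions;
\item[(M)] Morita equivalence;
\item[(C)] crossed products by global actions of $G$ with $\dimRok\leq d$.
\end{itemize}
If $\dimRok(\alpha)\leq d$ and $A$ has \textbf{P}, then $B$ has \textbf{P}. The same is true with $\cdimRok$ in place of $\dimRok$ throughout.
\end{thm}
\begin{proof}
The ideal $\overline{\mathrm{span}}\,Kp_gK$ is Morita equivalent to $p_gKp_g\cong A$, so it has \textbf{P}. If two ideals $I$ and $J$ have \textbf{P}, then so does $I+J$, since $(I+J)/I$ is a quotient of $J$. As $K$ is the sum of the ideals $\overline{\mathrm{span}}\,Kp_gK$, it has \textbf{P}. By Proposition~\ref{prop:K} and (C), so does $K\rtimes_\beta G\cong M_G(B)$. Now apply (M).
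\end{proof}

\begin{cor}\label{cor:D}
Let $\D$ be a strongly self-absorbing $C^*$-algebra. If $A$ is separable and $\D$-absorbing, and $\cdimRok(\alpha)<\infty$, then $B$ is $\D$-absorbing.
\end{cor}
\begin{proof}
All algebras in the preceding proof are separable. Among separable algebras, $\D$-absorption satisfies (E) and (M) by \cite[Sections~3 and~4]{TW}; the $K_1$-injectivity assumed there is automatic by \cite{Win}. It passes to crossed products by global actions of finite groups with $\cdimRok<\infty$ by \cite[Section~9]{SWZ}; see also \cite[Theorem~D]{GHS}.
\end{proof}

\subsection{Nuclear dimension}
The estimate for global actions in \cite{HWZ} factors the identity map approximately through matrices over $A$. For partial actions, hereditary subalgebras of $M_G(A)$ can play this role.

\begin{thm}\label{thm:nuc}
If $\dimRok(\alpha)\leq d$, then $\dimnuc(B)+1\leq(d+1)(\dimnuc(A)+1)$.
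\end{thm}
\begin{proof}
Choose towers that are orthogonal at every index, as in Lemma~\ref{lma:towers}. Fix $j$ and $\lambda\in\Lambda$, and write $f_g\in A_g$ for the corresponding elements. Set $F=\diag(f_g)_{g\in G}$ and $H_j=\overline{FKF}$. Define $\psi_j\colon B\to H_j$ and $\varphi_j\colon H_j\to B$ by
\[\psi_j(b)=F^{1/2}\iota(b)F^{1/2}\quad\text{and}\quad\varphi_j(x)=\sum_{g,h\in G}x_{g,h}.\]
The map $\psi_j$ is completely positive and contractive. For $x,y\in H_j$ we have $x_{g,h}\in\overline{f_gBf_h}$, so $x_{g,h}y_{h',k}=0$ unless $h=h'$. Therefore $\varphi_j$ is a $*$-homomorphism.

\textbf{Claim:} \emph{$H_j$ is isomorphic to a hereditary subalgebra of $M_G(A)$.}
Set $W=\diag(f_g^{1/2}u_g)\in M_G(B)$. Then $WW^*=F$, and the grading gives
\[W^*W\in M_G(A),\qquad W^*KW\subseteq M_G(A),\qquad WM_G(A)W^*\subseteq K.\]
Let $W=V|W|$ be the polar decomposition in the bidual. Conjugation by $V^*$ sends $F^{1/2}xF^{1/2}$ to $W^*xW$, and conjugation by $V$ sends $|W|y|W|$ to $WyW^*$. These maps are thus mutually inverse isomorphisms between $H_j$ and $\overline{|W|M_G(A)|W|}$. This proves the claim.

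Now let $\lambda$ vary. Condition (R1) passes to square roots of the towers, so for $b\in B$ we have the following equalities in $B_\infty$:
\[\sum_j\varphi_j\psi_j(b)=\sum_{j,g,h}(f_g^{(j)})^{1/2}b_{gh^{-1}}(f_h^{(j)})^{1/2}=\sum_{j,g,h}f_g^{(j)}b_{gh^{-1}}=b.\]
Given a finite subset of $B$ and a tolerance, fix $\lambda$ for which $\sum_j\varphi_j\psi_j$ approximates the identity on that set. Nuclear dimension does not increase on passing to matrix algebras or hereditary subalgebras \cite[Section~2]{WZ}, so $\dimnuc(H_j)\leq\dimnuc(A)$. Insert a finite-dimensional approximation of $H_j$ between $\psi_j$ and $\varphi_j$. Since $\varphi_j$ is a $*$-homomorphism, each $j$ contributes $\dimnuc(A)+1$ contractive order zero maps, as required.
\end{proof}

\begin{rem}\label{rem:dr}
If $d=0$ and $A$ is separable, the same proof gives $\dr(B)\leq\dr(A)$. Indeed, there is then only one map $\varphi_j$, so the resulting approximations are contractive, and $\dr(H_0)\leq\dr(A)$ by \cite{KW}.
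\end{rem}

\subsection{Stable rank and real rank}
Finiteness of these ranks is not a Morita invariant, because a stable algebra has $\sr\leq2$ and $\RR\leq1$ \cite{Rie,BE}. We therefore argue directly.

A tuple $(x_k)$ in a unital $C^*$-algebra is \emph{unimodular} if it generates the algebra as a left ideal. Equivalently, $\sum_kx_k^*x_k$ is invertible. Equivalently again, the $x_k$ have no common nonzero null vector in any unital representation. This notion does not change on passing to a larger algebra with the same unit. We have $\sr\leq s$ when unimodular $s$-tuples are dense \cite{Rie}, and $\RR\leq r$ when unimodular self-adjoint $(r+1)$-tuples are dense among self-adjoint ones \cite{BP}.

Let $\widetilde A\subseteq\widetilde B$ be obtained by adjoining a new unit; this does not change either rank. Set $L=K+\sum_g\C p_g$. Then $\beta$ extends to $L$, and we identify $\widetilde B$ with $L^\beta$ using $\iota$. Elements of $\widetilde A$ commute with $p_g$, and $a\mapsto ap_g$ is an isomorphism $\widetilde A\to p_gLp_g$.

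The next bound is known for global actions \cite[Theorem~2.2]{JOPT}. Our proof is a row reduction in the spirit of \cite{Rie,JOPT}.

\begin{thm}\label{thm:sr}
For every partial action, $\sr(B)\leq\sr(A)+|G|-1$.
\end{thm}
\begin{proof}
Assume that $s=\sr(A)$ is finite. Given $T\in L$, call a tuple $(x_k)$ in $\widetilde B$ \emph{$T$-unimodular} if, in every unital representation of $L$, the conditions $T\xi=\xi$ and $x_k\xi=0$ for all $k$ imply $\xi=0$. The theorem is the case $S=G$, $T=1$ of the following.

\textbf{Claim:} \emph{let $\emptyset\neq S\subseteq G$, set $q=\sum_{g\in S}p_g$, and let $T\in L$ satisfy $Tq=T$ and $qT=q$. Then the $T$-unimodular tuples are dense in $\widetilde B^{s+|S|-1}$.}

We use induction on $|S|$. Fix $g\in S$, set $p=p_g$, and define $\ell\colon\widetilde B\to\widetilde A$ by $pxTp=\ell(x)p$. This map is left $\widetilde A$-linear, and it fixes $\widetilde A$ because $pT=p$. Hence any tuple $(x_1,\ldots,x_m)$ with $m\geq s$ can be made to satisfy
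\begin{equation}\label{eq:ell}
(\ell(x_1),\ldots,\ell(x_m))\text{ is unimodular in }\widetilde A
\end{equation}
by adding arbitrarily small elements of $\widetilde A$.

If $|S|=1$, a tuple satisfying \eqref{eq:ell} is $T$-unimodular. Indeed, a vector $\xi$ as above satisfies $\xi=Tp\xi$, so $\ell(x_k)p\xi=px_k\xi=0$ for all $k$. Thus $p\xi=0$, and $\xi=0$.

If $|S|>1$, set $m=s+|S|-2$ and let $(x_0,\ldots,x_m)$ be given. We may assume \eqref{eq:ell}. Choose $a_1,\ldots,a_m\in\widetilde A$ such that $y=x_0+\sum_{k\geq1}a_kx_k$ satisfies $\ell(y)=1$. Set
\[T'=T-TpyT\quad\text{and}\quad q'=q-p.\]
Since $pyTp=p$, we have $T'p=0$, and hence $T'q'=T'$. Since $q'T=q'$, we also have $q'T'=q'$. By induction, there is a $T'$-unimodular tuple $(x_1',\ldots,x_m')$ as close as we wish to $(x_1,\ldots,x_m)$. Then $x_0'=y-\sum_{k\geq1}a_kx_k'$ is close to $x_0$. If $T\xi=\xi$ and $x'_k\xi=0$ for all $k\geq0$, then $y\xi=0$. It follows that $T'\xi=\xi$, and so $\xi=0$.
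\end{proof}

The following lemma adapts the Schur complement argument used for real rank zero in \cite[Theorem~2.5]{BP}.

\begin{lma}\label{lma:corner}
Let $p$ be a projection in a unital $C^*$-algebra $C$, and set $q=1-p$. Then $\RR(C)\leq\max\{\RR(pCp),\RR(qCq)\}$.
\end{lma}
\begin{proof}
Let $r<\infty$ be this maximum, and let $x_0,\ldots,x_r\in C$ be self-adjoint. Set $a_k=px_kp$. After a small perturbation, $c=\sum_ka_k^2$ has an inverse $c^{-1}$ in $pCp$. Set
\[T=q-c^{-1}\sum_ka_kx_kq.\]
Adding a self-adjoint element $z_k\in qCq$ to $x_k$ leaves $a_k$ and $T$ unchanged, and adds $z_k$ to $T^*x_kT$. After a second small perturbation, we may thus assume that $(T^*x_kT)_k$ is unimodular in $qCq$.

Suppose that $x_k\xi=0$ for all $k$. Then $0=\sum_ka_kx_k\xi=c\xi+\sum_ka_kx_kq\xi$, which gives $T\xi=\xi$. Hence $T^*x_kT\xi=0$ for all $k$. It follows that $q\xi=0$, and so $\xi=Tq\xi=0$.
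\end{proof}

\begin{thm}\label{thm:RR}
If $\dimRok(\alpha)\leq d$, then $\RR(B)\leq(d+1)(\RR(A)+1)$.
\end{thm}
\begin{proof}
Assume that $r=\RR(A)$ is finite. Repeated use of Lemma~\ref{lma:corner} gives $\RR(L)\leq r$. Let $\ep>0$, and let $x$ and $x_{j,k}$, for $0\leq j\leq d$ and $0\leq k\leq r$, be self-adjoint elements of $\widetilde B$. We may assume that $x=\mu+b$ with $b\in B$ and a scalar $\mu\neq0$. Choose self-adjoint elements $z_{j,k}\in L$ of norm less than $\ep$ such that $(x_{j,k}+z_{j,k})_k$ is unimodular for each $j$. Choose $\delta>0$ with $(d+1)|G|\delta\|b\|<|\mu|$, and set $\chi(s)=\min\{s/\delta,1\}$.

The towers $F_t^{(j)}$ from \eqref{eq:F} are diagonal, so they commute with all of $L$. Set
\[y_{j,k}=x_{j,k}+\sum_{t\in G}\chi(F_t^{(j)})\beta_t(z_{j,k})\in L_\infty.\]
This element is self-adjoint and $\beta$-invariant. By averaging a representative, we see that it belongs to $\widetilde B_\infty$. The summands are orthogonal, so $\|y_{j,k}-x_{j,k}\|<\ep$.

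Suppose that $x$ and all the $y_{j,k}$ annihilate a unit vector $\xi$ in a unital representation of $L_\infty$. Fix $j$ and $t$, and set $P=(F_t^{(j)}-\delta)_+$. Then
\[0=Py_{j,k}\xi=\beta_t(x_{j,k}+z_{j,k})P\xi\quad\text{for all } k.\]
Thus $P\xi=0$, which implies $\|F_t^{(j)}\xi\|\leq\delta$. Since $b=b\sum_{j,t}F_t^{(j)}$, we get
\[|\mu|=\|b\xi\|\leq(d+1)|G|\delta\|b\|,\]
a contradiction. So $x$ and the $y_{j,k}$ form a unimodular tuple in $\widetilde B_\infty$. Self-adjoint representatives at a large index give a unimodular tuple in $\widetilde B$, of length $(d+1)(r+1)+1$, within $\ep$ of the given one.
\end{proof}

\subsection{Decomposition rank and fixed point algebras}
We now prove Theorem~\ref{thm:B}, writing $\Z_2=\{1,-1\}$. The argument in \cite{AGG} uses that finite decomposition rank passes to extensions, which fails for the Toeplitz extension. The first example shows that the conclusion fails as well, already for $d=1$; compare Remark~\ref{rem:dr}.

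We use two results of \cite{KW} on separable $C^*$-algebras. First, an algebra of finite decomposition rank is quasidiagonal, and hence has no infinite projections. Second, $\dr(C)=\max\{\dr(I),\dr(C/I)\}$ whenever the ideal $I$ has a quasicentral approximate identity of projections. We also use the following case of the Brown--Douglas--Fillmore theorem \cite{BDF}: an essentially normal operator whose essential spectrum is a closed disc is a compact perturbation of a diagonal operator.

\begin{eg}\label{eg:dr}
Let $\Omega=\{z\in\C\colon 1\leq|z|\leq2\}$. Let $U$ be the unilateral shift, let $N$ be a diagonal operator on $\ell^2$ with spectrum $\Omega$, and set $T=U\oplus N$. Let $E$ be generated by $1$, $T$ and the compact operators $\K$. Then $E/\K\cong C(\Omega)$, and $E$ contains the nonunitary isometry $T|T|^{-1}$.

Let $I,J\subseteq E$ be the preimages of the ideals of functions vanishing on the inner and on the outer circle, respectively. Write $I^+=I+\C1$ and $J^+=J+\C1$. Collapsing one boundary circle of $\Omega$ gives a closed disc. By the Brown--Douglas--Fillmore theorem, each of $I^+$ and $J^+$ is therefore generated by $1$, $\K$ and a diagonal operator. In each case the initial coordinate projections form a quasicentral approximate identity for $\K$. Hence $\dr(I^+)=\dr(J^+)=2$.

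Set
\[A=I^+\oplus J^+,\qquad A_{-1}=(I\cap J)\oplus(I\cap J),\qquad \alpha_{-1}(x,y)=(y,x).\]
Then $\dr(A)=2$. Let $e$ run through an approximate identity of $I\cap J$ that is quasicentral in $E$. The nets
\[f_1^{(0)}=(e,0),\quad f_{-1}^{(0)}=(0,e),\quad f_1^{(1)}=(1-e,1-e),\quad f_{-1}^{(1)}=0\]
are commuting towers, since $f_1^{(1)}$ asymptotically annihilates $A_{-1}$. Thus $\cdimRok(\alpha)\leq1$.

The map $(a,b)+(x,y)u_{-1}\mapsto\left(\begin{smallmatrix}a&x\\y&b\end{smallmatrix}\right)$ identifies $A\rtimes_\alpha\Z_2$ with
\[\begin{pmatrix}I^+&I\cap J\\ I\cap J&J^+\end{pmatrix}\subseteq M_2(E).\]
The positive contraction $k=|T|-1$ belongs to $I$, and $1-k$ belongs to $J$. The column $v$ with entries $k^{1/2}$ and $(1-k)^{1/2}$ is an isometry, so $x\mapsto vxv^*$ embeds $E$ in $A\rtimes_\alpha\Z_2$. The crossed product thus contains an infinite projection, and its decomposition rank is infinite.
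\end{eg}

The fixed point algebra is defined in \cite{AGG} by
\[A^\alpha=\{a\in A\colon \alpha_g(ax)=a\alpha_g(x)\text{ for all } g\in G\text{ and } x\in A_{g^{-1}}\}.\]
The argument given there applies this construction to equivariant extensions. However, fixed points of a partial action need not lift from a quotient, and the next example exploits this.

\begin{eg}\label{eg:fix}
Let $D$ be a unital $C^*$-algebra, and let $(\gamma_m)_{m\in\N}$ be a sequence of automorphisms of $D$, infinitely many of which are the identity. Write $c(D)$ and $c_0(D)$ for the algebras of convergent and of null sequences in $D$. Set $A=c(D)\oplus c(D)$ and $A_{-1}=c_0(D)\oplus c_0(D)$, and define
\[\alpha_{-1}\big((x_m),(y_m)\big)=\big((\gamma_m^{-1}(y_m)),(\gamma_m(x_m))\big).\]
Let $e_n\in c_0(D)$ be the indicator function of $\{m\colon m\leq n\}$. The central projections $f_1=(1,1-e_n)$ and $f_{-1}=(0,e_n)$, as $n\to\infty$, show that $\cdimRok(\alpha)=0$.

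A pair $((a_m),(b_m))\in A$ belongs to $A^\alpha$ exactly when $b_m=\gamma_m(a_m)$ for all $m$. Hence taking the limit of $(a_m)$ maps $A^\alpha$ onto
\[D_0=\{a\in D\colon \gamma_m(a)\to a\}.\]
We make two choices of $D$.

(a) Let $Z$ be the Cantor set, let $\pi$ be a continuous map of $Z$ onto the Hilbert cube $Q$, and set $D=C(Z)$. Choose a countable dense subset of $\{(z,z')\colon\pi(z)=\pi(z')\}$ containing a diagonal pair. List it as $(z_m,z'_m)$, with each pair repeated infinitely often. If $z_m=z_m'$, set $\gamma_m=\id$. Otherwise, let $\gamma_m$ be induced by an involution that exchanges disjoint clopen neighborhoods of $z_m$ and $z_m'$ of diameter at most $2^{-m}$, and fixes all other points.

By uniform continuity, $a\in D_0$ if and only if $a(z_m)-a(z_m')\to0$. This happens exactly when $a$ factors through $\pi$, so $D_0\cong C(Q)$. Nuclear dimension, decomposition rank, stable rank and real rank are all infinite for $C(Q)$, and none of them increases in quotients. All four are therefore infinite for $A^\alpha$, although $A$ is a commutative AF-algebra.

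(b) Let $D$ be strongly self-absorbing. Let $\gamma_m=\mathrm{Ad}(v_m)$, where $(v_m)$ lists a countable dense set of unitaries containing $1$, each repeated infinitely often. Then $D_0$ is the center of $D$, which is $\C$. So $A^\alpha$ has a character and does not absorb $D$, whereas $A$ does.
\end{eg}

The domains in these examples are not unital. The examples therefore do not conflict with the results on unital partial actions in \cite[Subsection~4.3]{AGG}.

\section{Free partial actions on spaces}

Let $\theta$ be a partial action of $G$ on a locally compact Hausdorff space $X$, given by homeomorphisms $\theta_g\colon X_{g^{-1}}\to X_g$ between open sets. Let $\alpha$ be the induced partial action on $A=C_0(X)$, so that $A_g=C_0(X_g)$ and $\alpha_g(a)=a\circ\theta_{g^{-1}}$. The partial action is \emph{free} if $\theta_g$ has no fixed point for $g\neq1$.

The orbit space may fail to be Hausdorff, so we use the relation generated by a compact set of moves instead. This device also underlies the dynamic asymptotic dimension of \cite{GWY}. We need two classical facts about compact Hausdorff spaces. A finite union of closed sets of dimension at most $d$ has dimension at most $d$ \cite[Section~3.1]{Eng}. In dimension at most $d$, every open cover has a finite open refinement that splits into $d+1$ families of pairwise disjoint sets; see \cite{KW}.

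\begin{lma}\label{lma:exact}
Assume that $\theta$ is free. Let $Z\subseteq X$ be compact with $\dim(Z)\leq d$. For $g\in G$, let $Z_g\subseteq Z\cap X_{g^{-1}}$ be compact with $\theta_g(Z_g)\subseteq Z$. Then there are positive contractions $f_g^{(j)}\in C_0(X_g)$, for $g\in G$ and $0\leq j\leq d$, such that
\begin{enumerate}
\item $f_{gh}^{(j)}(\theta_g(x))=f_h^{(j)}(x)$ for $x\in Z_g$;
\item $f_g^{(j)}f_h^{(j)}=0$ on $Z$ for $g\neq h$;
\item $\sum_{j,g}f_g^{(j)}=1$ on $Z$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $R$ be the equivalence relation on $Z$ generated by the compact sets $R_g=\{(\theta_g(x),x)\colon x\in Z_g\}$. By freeness, for each $(x',x)\in R$ there is a unique $c(x',x)\in G$ with $\theta_{c(x',x)}(x)=x'$. We have $c(x'',x')c(x',x)=c(x'',x)$.

\textbf{Claim 1:} \emph{$R$ is compact and $c$ is locally constant.}
An equivalence class has at most $|G|$ points, so two equivalent points are joined by a chain of fewer than $|G|$ generating moves. Thus $R$ is the union of the diagonal and finitely many composites of the relations $R_g$ and their inverses. Each composite is compact, and $c$ is constant on it. The sets $c^{-1}(g)$ are therefore compact, which proves the claim.

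It follows that $Y=Z/R$ is compact and Hausdorff. Let $\pi\colon Z\to Y$ be the quotient map. The set $R\setminus c^{-1}(1)$ is closed and misses the diagonal, so $\pi$ is locally injective. Hence $Y$ is a finite union of homeomorphic copies of closed subsets of $Z$, and $\dim(Y)\leq d$.

Call an open set $V\subseteq Y$ \emph{good} if there is a locally constant map $s\colon\pi^{-1}(V)\to G$ such that
\begin{equation}\label{eq:label}
x\in X_{s(x)}\quad\text{and}\quad s(x')=c(x',x)s(x)
\end{equation}
for all $(x',x)\in R$ lying over $V$. Open subsets and disjoint unions of good sets are good.

\textbf{Claim 2:} \emph{every $y\in Y$ has a good neighborhood.}
Fix $z\in\pi^{-1}(y)$, and set $s(x)=c(x,z)$ on the finite set $\pi^{-1}(y)$. Then \eqref{eq:label} holds over $y$. Extend $s$ to a locally constant map on an open set $O\supseteq\pi^{-1}(y)$ of $Z$. The pairs in $R\cap(O\times O)$ that satisfy \eqref{eq:label} form an open subset of $R$. Its complement in $R$ is compact, and projects to a closed subset of $Y$ that misses $y$. The complement of this closed set is good, proving the claim.

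We can therefore cover $Y$ by $d+1$ good sets $V_0,\ldots,V_d$, with associated maps $s_0,\ldots,s_d$. Let $\rho_0,\ldots,\rho_d$ be a partition of unity with $\mathrm{supp}(\rho_j)\subseteq V_j$. For $x\in Z$, set
\[f_g^{(j)}(x)=\begin{cases}\rho_j(\pi(x)),&\text{if }\pi(x)\in V_j\text{ and }s_j(x)=g,\\ 0,&\text{otherwise.}\end{cases}\]
These functions are continuous and satisfy (1)--(3). The support of $f_g^{(j)}$ is a compact subset of $Z\cap X_g$, and $Z\cap X_g$ is closed in $X_g$. By Tietze's theorem, $f_g^{(j)}$ extends to a positive contraction in $C_0(X_g)$.
\end{proof}

\begin{thm}\label{thm:free}
If $\dimRok(\alpha)<\infty$, then $\theta$ is free. If $\theta$ is free, then $\cdimRok(\alpha)=\dimRok(\alpha)\leq\dim(X)$.
\end{thm}
\begin{proof}
The first assertion is proved as in \cite[Proposition~5.2]{AGG}. Suppose that $\theta_g(z)=z$ with $g\neq1$. Evaluating towers at $z$ gives positive elements $t_h^{(j)}\in\C_\infty$, whose sum is $1$ by (R3). By \eqref{eq:equiv} we have $t_{gh}^{(j)}=t_h^{(j)}$. Then (R2) forces $t_h^{(j)}=0$ for all $h$ and $j$, a contradiction.

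Now let $\theta$ be free, with $d=\dim(X)<\infty$. Let $S\subseteq A$ be finite and let $\eta>0$. Set
\[Z_g=\bigcup_{a\in S\cap A_{g^{-1}}}\{x\in X\colon|a(x)|\geq\eta\}\quad\text{and}\quad Z=\bigcup_{g\in G}\big(Z_g\cup\theta_g(Z_g)\big),\]
and apply Lemma~\ref{lma:exact}. Elements of $S$ are smaller than $\eta$ outside $Z$, and elements of $S\cap A_{g^{-1}}$ are smaller than $\eta$ outside $Z_g$. Hence the expression in (1) of Definition~\ref{df:Rok} has norm at most $\eta\|a\|$, and those in (2) and (3) have norm at most $(d+1)|G|\eta$. All commutators vanish. Since $\eta$ is arbitrary, the result follows.
\end{proof}

\begin{rem}
The bound is attained by the antipodal action on the sphere $S^n$. For small $\ep$, a system of $d+1$ towers for $(\{1\},\ep)$ gives a nowhere vanishing odd map $S^n\to\mathbb{R}^{d+1}$, with coordinates $f_1^{(j)}(x)-f_1^{(j)}(-x)$. The Borsuk--Ulam theorem then gives $d\geq n$.
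\end{rem}

\end{document}
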